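\documentclass{article}
\usepackage{amsmath,amssymb}

\def\aA{\mathcal A}
\def\kon{\wedge}
\def\str{\rightarrow}
\def\mj{\mathbf 1}
\def\prop#1#2{\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\qed{\hfill$\dashv$\vspace{2ex}}

\begin{document}

\title{Medial Commutativity One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Do\v sen and
Petri\'c that symmetric monoidal categories can be presented with
the unit isomorphisms and a single natural isomorphism
$(A\kon B)\kon(C\kon D)\str(A\kon C)\kon(B\kon D)$ in place of
associativity and commutativity. The tuples of objects at which two
canonical isomorphisms agree are closed under $\kon$, and every
tuple is, up to isomorphism, a product of tuples with at most one
entry other than the unit object. This reduces coherence to the case
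of one variable, where only the unit isomorphisms matter. Mac Lane's
pentagon and hexagon, and all the other equations needed, then
follow together, with no calculation for any one of them. Two of the
five equations originally assumed are not needed.
\end{abstract}

\noindent{\small{\it Mathematics Subject Classification} ({\it
2020}): 18M05, 19D23}

\vspace{.5ex}

\noindent{\small{\it Keywords$\,$}: medial commutativity, symmetric
monoidal categories, coherence, Mac Lane's pentagon, Mac Lane's
hexagon, Eckmann-Hilton argument}

\section{\large\bf Introduction}

Our aim in this paper is to give a simple proof of the main result
of \cite{DP07} (Section~2). That result says that the associativity
and commutativity isomorphisms of a symmetric monoidal category may
be traded for \emph{medial commutativity}, a natural isomorphism
with components
\[
c^m_{A,B,C,D}\colon(A\kon B)\kon(C\kon D)\str(A\kon C)\kon(B\kon D).
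\]
The principal axioms for $c^m$ say that it and the two unit
isomorphisms are preserved by $\kon$. The difficulty is to recover
Mac Lane's equations from these axioms.

We know of two earlier proofs. Do\v sen and Petri\'c first derive
seven auxiliary equations. They then obtain the pentagon, the
hexagon and the decomposition of $c^m$ by three separate
calculations, the last two of which use Mac Lane's coherence theorem
for monoidal categories. Elgueta, who assumes two more unit
equations and a normalization equation, proceeds through four large
commutative diagrams (see \cite{E25}, Proposition 2.4 and Theorem
2.9, where functors and natural transformations are covered too). In
both proofs the work consists in finding suitable substitution
instances of an axiom in eight variables, and in fitting them into
the equations to be proved. Coherence for $c^m$ with the unit is
available only afterwards, through Mac Lane's theorem.

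We reverse this order and prove coherence first, directly from the
axioms. The axiom in eight variables is used just once, in its
general form, and no earlier coherence theorem is used. Each
equation of symmetric monoidal categories then holds because its two
sides have the same source and target.

The argument is a version of that of Eckmann and Hilton (see
\cite{EH62}; for versions with categories see \cite{JS93},
Section~5, and \cite{SY18}), and its ingredients have precedents.
Our Proposition~3 is stated in \cite{DP07} (Section~2), but it is
not proved there, nor used in deriving Mac Lane's equations. Elgueta
shows that $c^m$ is its own inverse by splitting a quadruple into
two quadruples padded with units (see \cite{E25}, Proposition 2.2).
This is the closest antecedent of our argument, which does such a
splitting for all equations at once. For categories already known to
be symmetric monoidal, the splitting reflects the fact that their
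finite products are also 2-categorical coproducts (see \cite{FS19},
Theorem 2.3). A reduction to one variable occurs also in a coherence
proof for a different structure in \cite{FJ26} (Theorem 1.15).

Section~2 contains the axioms, and Section~3 the proof of coherence.
In Section~4 we read off the theorem. Only for its converse half,
which says that symmetric monoidal categories satisfy the axioms and
that the definitions can be undone, do we rely on Mac Lane's
coherence theorem, as both earlier proofs do. The results of
\cite{DP07} on categories without commutativity or without the unit
object (Sections 4 and~5) are not our subject.

The reader needs only the notions of functor and natural
isomorphism. Our notation is close to that of \cite{DP07}, but in
indices we abbreviate $A\kon B$ by $AB$. We use the functoriality of
$\kon$ without mention.

\section{\large\bf Medial categories}

Let $\aA$ be a category with a functor $\kon\colon\aA^2\str\aA$, an
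object $\top$, and natural isomorphisms
\[
\delta_A\colon A\kon\top\str A,\qquad \sigma_A\colon\top\kon A\str A.
\]
We say that $\aA$ is \emph{medial} when it is equipped also with a
natural isomorphism $c^m$, of the type given in the introduction,
such that the following three equations hold:
\begin{gather}
\begin{split}
&c^m_{AC,A'C',BD,B'D'}\circ(c^m_{A,A',C,C'}\kon c^m_{B,B',D,D'})
\circ c^m_{AA',BB',CC',DD'}=\\
&\quad(c^m_{A,B,C,D}\kon c^m_{A',B',C',D'})\circ
c^m_{AB,A'B',CD,C'D'}\circ(c^m_{A,A',B,B'}\kon c^m_{C,C',D,D'}),
\end{split}\tag{$\psi c^m$}\\[1ex]
\delta_{AA'}=(\delta_A\kon\delta_{A'})\circ c^m_{A,A',\top,\top}
\circ(\mj_{AA'}\kon\delta_\top^{-1}),\tag{$\psi\delta$}\\[1ex]
\sigma_{AA'}=(\sigma_A\kon\sigma_{A'})\circ c^m_{\top,\top,A,A'}
\circ(\delta_\top^{-1}\kon\mj_{AA'}).\tag{$\psi\sigma$}
\end{gather}
The assumptions (I)--(VII) of \cite{DP07} amount to this definition
together with two further equations:
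\begin{gather}
c^m_{A,C,B,D}\circ c^m_{A,B,C,D}=\mj_{(AB)(CD)},\tag{$c^mc^m$}\\
\delta_\top=\sigma_\top.\tag{$\delta\sigma$}
\end{gather}
We do not assume these two. The first will follow from coherence,
and the second we derive now (cf.\ \cite{K64}, and \cite{E25},
Proposition 2.3).

\prop{Proposition 1}{In every medial category
$\delta_\top=\sigma_\top$.}

\dkz Write $d$ for $\delta_\top$, $s$ for $\sigma_\top$, and $k$ for
$c^m_{\top,\top,\top,\top}$. By naturality,
$d\circ\delta_{\top\top}=d\circ(d\kon\mj_\top)$, so that
$\delta_{\top\top}=d\kon\mj_\top$; likewise
$\sigma_{\top\top}=\mj_\top\kon s$. Hence $(\psi\delta)$ and
$(\psi\sigma)$ with $A=A'=\top$ amount to
\[
d\kon d=(d\kon d)\circ k,\qquad d\kon s=(s\kon s)\circ k.
\]
By the first equation $k$ is an identity. The second then gives
$d\kon\mj_\top=s\kon\mj_\top$, and $d=s$ follows by the naturality
of the isomorphism $\delta$.\qed

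\section{\large\bf Coherence for medial categories}

Throughout this section $\aA$ is a medial category. For $n\geq 1$,
\emph{formulae} are built from the letters $p_1,\ldots,p_n$ and
$\top$ with $\kon$. \emph{Arrow terms} are built from
\[
\mj_F,\quad\delta_F,\quad\sigma_F,\quad c^m_{F,G,H,K},
\]
where $F$, $G$, $H$ and $K$ are formulae, with the operations
$f^{-1}$, $f\kon g$ and $g\circ f$ (the last when the target of $f$
is the source of $g$). The source and target of an arrow term are
formulae, defined in the obvious way, and each letter occurs as many
times in the one as in the other.

For an object $X=(A_1,\ldots,A_n)$ of $\aA^n$ and an arrow term
$f\colon F\str G$, by putting $A_i$ for $p_i$ we obtain an arrow
$f_X\colon F(X)\str G(X)$ of $\aA$. Formulae thus define functors
from $\aA^n$ to $\aA$, and arrow terms define natural isomorphisms
between these functors. We write $f=g$ when $f_X=g_X$ for every $X$.

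We begin with the case of one variable. A formula is \emph{thin}
when it contains at most one occurrence of a letter.

\prop{Proposition 2}{If $f,g\colon F\str G$ are arrow terms and $F$
is thin, then $f=g$.}

\dkz For $F$ thin, let $|F|$ be the letter in $F$ if there is one,
and $\top$ otherwise. We define an arrow term $\nu_F\colon F\str|F|$
without $c^m$, which deletes units. If $F$ is a letter or $\top$,
then $\nu_F$ is $\mj_F$, and
\[
\nu_{F\kon G}=\begin{cases}
\delta_{|F|}\circ(\nu_F\kon\nu_G)&\text{if $G$ has no letters,}\\
\sigma_{|G|}\circ(\nu_F\kon\nu_G)&\text{if $F$ has no letters.}
\end{cases}
\]
When both clauses apply, they agree by Proposition~1. Since $\nu_G$
is invertible, it suffices to show that every $f\colon F\str G$ with
$F$ thin satisfies
\begin{equation}
\nu_G\circ f=\nu_F.\tag{$\nu$}
\end{equation}
The subterms of such an $f$ have thin sources too. The equation
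$(\nu)$ holds for identities, and it is clearly inherited by
$f^{-1}$, $g\circ f$ and $f\kon g$. It holds for $\delta_F$, because
by naturality
\[
\nu_F\circ\delta_F=\delta_{|F|}\circ(\nu_F\kon\mj_\top)=\nu_{F\kon\top},
\]
and in the same way for $\sigma_F$. So it holds for terms without
$c^m$, and it remains to see that $c^m_{F,G,H,K}$ with a thin source
is equal to such a term.

Either $H$ and $K$ have no letters, or $F$ and $G$ have none. In the
first case the naturality of $c^m$ gives
\[
c^m_{F,G,H,K}=((\mj_F\kon\nu_H)\kon(\mj_G\kon\nu_K))^{-1}\circ
c^m_{F,G,\top,\top}\circ(\mj_{FG}\kon(\nu_H\kon\nu_K)),
\]
and we eliminate $c^m_{F,G,\top,\top}$ by solving $(\psi\delta)$ for
it. In the second case we pass in the same way to
$c^m_{\top,\top,H,K}$, and use $(\psi\sigma)$.\qed

Next we show that arrow terms respect products. For objects $X$ and
$Y$ of $\aA^n$, let $X\kon Y$ be formed coordinatewise. As in
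\cite{DP07}, we define isomorphisms
\[
\psi^F\colon F(X\kon Y)\str F(X)\kon F(Y)
\]
of $\aA$ by induction on the formula $F$:
\[
\psi^{p_i}=\mj,\qquad\psi^\top=\delta_\top^{-1},\qquad
\psi^{F\kon G}=c^m_{F(X),F(Y),G(X),G(Y)}\circ(\psi^F\kon\psi^G).
\]

\prop{Proposition 3}{For every arrow term $f\colon F\str G$ and all
$X$ and $Y$,
\[
\psi^G\circ f_{X\kon Y}=(f_X\kon f_Y)\circ\psi^F.
\]}

\dkz We use induction on $f$. Identities, inverses and composites
are immediate. For $f\kon g$, where $f\colon F\str G$ and $g\colon
H\str K$, the induction hypothesis and the naturality of $c^m$ give
\begin{align*}
\psi^{G\kon K}\circ(f\kon g)_{X\kon Y}
&=c^m\circ((f_X\kon f_Y)\kon(g_X\kon g_Y))\circ(\psi^F\kon\psi^H)\\
&=((f_X\kon g_X)\kon(f_Y\kon g_Y))\circ\psi^{F\kon H}.
\end{align*}

The three remaining cases are the three axioms. Let $A$, $B$, $C$,
$D$ be the values of formulae $F$, $G$, $H$, $K$ at $X$, and $A'$,
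$B'$, $C'$, $D'$ their values at $Y$. For $\delta_F$ we have, by
naturality and $(\psi\delta)$,
\[
\psi^F\circ\delta_{F(X\kon Y)}=\delta_{AA'}\circ(\psi^F\kon\mj_\top)
=(\delta_A\kon\delta_{A'})\circ\psi^{F\kon\top}.
\]
For $\sigma_F$ we proceed in the same way with $(\psi\sigma)$.
Finally, let $f$ be $c^m_{F,G,H,K}$, and let $\theta$ be
$(\psi^F\kon\psi^G)\kon(\psi^H\kon\psi^K)$. By the definition of
$\psi$, the arrow $(f_X\kon f_Y)\circ\psi^{(F\kon G)\kon(H\kon K)}$
is $\theta$ followed by the right-hand side of $(\psi c^m)$. By the
same definition and the naturality of $c^m$, the arrow
$\psi^{(F\kon H)\kon(G\kon K)}\circ f_{X\kon Y}$ is $\theta$
followed by the left-hand side.\qed

These two propositions yield coherence.

\prop{Proposition 4}{If $f,g\colon F\str G$ are arrow terms and no
letter occurs in $F$ more than once, then $f=g$.}

\dkz Let $E$ be the class of objects $X$ of $\aA^n$ such that
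$f_X=g_X$. It is closed under isomorphism, since $f$ and $g$ are
natural. It is closed under $\kon$ by Proposition~3, since $\psi^G$
is invertible.

Take any $X=(A_1,\ldots,A_n)$, and let $X_i$ have $A_i$ in the
$i$-th place and $\top$ in all the others. Substituting $\top$ for
every letter other than $p_i$ in $f$ and $g$ does not change their
values at $X_i$, and it makes their source thin. So $X_i$ is in $E$
by Proposition~2. With $\sigma$ in the $i$-th coordinate and
$\delta$ in the others, we have
\[
(A_1,\ldots,A_{i-1},\top,\ldots,\top)\kon X_i\;\cong\;
(A_1,\ldots,A_i,\top,\ldots,\top).
\]
Hence $X$ is isomorphic to $(\ldots(X_1\kon X_2)\kon\ldots)\kon X_n$,
and so it is in $E$.\qed

\section{\large\bf Symmetric monoidal categories}

Let $\aA$, $\kon$, $\top$, $\delta$ and $\sigma$ be as at the
beginning of Section~2. They make a \emph{symmetric monoidal}
category with natural isomorphisms
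\[
b_{A,B,C}\colon A\kon(B\kon C)\str(A\kon B)\kon C,\qquad
c_{A,B}\colon A\kon B\str B\kon A
\]
when $(\delta\sigma)$ and the following equations hold (not all of
these are independent; see \cite{K64}):
\begin{gather}
b_{AB,C,D}\circ b_{A,B,CD}=(b_{A,B,C}\kon\mj_D)\circ b_{A,BC,D}
\circ(\mj_A\kon b_{B,C,D}),\tag{$b5$}\\
c_{AB,C}=b^{-1}_{C,A,B}\circ(c_{A,C}\kon\mj_B)\circ b_{A,C,B}\circ
(\mj_A\kon c_{B,C})\circ b^{-1}_{A,B,C},\tag{$bc$}\\
b_{A,\top,C}=\delta_A^{-1}\kon\sigma_C,\tag{$b\delta\sigma$}\\
c_{B,A}\circ c_{A,B}=\mj_{AB},\tag{$cc$}\\
\sigma_A\circ c_{A,\top}=\delta_A.\tag{$c\delta\sigma$}
\end{gather}
Mac Lane's coherence theorem (see \cite{ML63}, or \cite{ML98},
Section XI.1) states that in a symmetric monoidal category two arrow
terms $F\str G$ built from $\mj$, $\delta$, $\sigma$, $b$ and $c$
with inverses, $\kon$ and $\circ$ are equal whenever no letter
occurs in $F$ more than once.

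The passage between the two kinds of structure is given by the
definitions of \cite{DP07}:
\begin{gather}
b_{A,B,C}=(\mj_{AB}\kon\sigma_C)\circ c^m_{A,\top,B,C}\circ
(\delta_A^{-1}\kon\mj_{BC}),\tag{{\it def} $b$}\\[.5ex]
c_{A,B}=(\sigma_B\kon\delta_A)\circ c^m_{\top,A,B,\top}\circ
(\sigma_A^{-1}\kon\delta_B^{-1}),\tag{{\it def} $c$}\\[.5ex]
\begin{split}
c^m_{A,B,C,D}=b_{A,C,BD}&\circ(\mj_A\kon(b^{-1}_{C,B,D}\circ
(c_{B,C}\kon\mj_D)\circ b_{B,C,D}))\\
&\circ b^{-1}_{A,B,CD}.
\end{split}\tag{{\it def} $c^m$}
\end{gather}

\prop{Theorem}{The definitions {\rm(}def $b${\rm)} and
{\rm(}def $c${\rm)} in one direction, and {\rm(}def $c^m${\rm)} in
the other, give mutually inverse bijections between the medial and
the symmetric monoidal structures on
$(\aA,\kon,\top,\delta,\sigma)$. Moreover, $(c^mc^m)$ and
$(\delta\sigma)$ hold in every medial category.}

\dkz Read the variables for objects as distinct letters. Then in
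every labelled equation of Section~2 and of the present section the
two sides have the same source and the same target, and no letter
occurs in the source more than once.

Suppose $\aA$ is medial, and define $b$ and $c$ by ({\it def} $b$)
and ({\it def} $c$). They are given by arrow terms, and so they are
natural isomorphisms. By Proposition~4 all the labelled equations
just mentioned hold. Among them are the equations of symmetric
monoidal categories, the equation $(c^mc^m)$, and ({\it def} $c^m$),
which says that we get back the $c^m$ we started from.

Suppose $\aA$ is symmetric monoidal, and define the natural
isomorphism $c^m$ by ({\it def} $c^m$). The same equations now hold
by Mac Lane's theorem. Among them are $(\psi c^m)$, $(\psi\delta)$
and $(\psi\sigma)$, as well as ({\it def} $b$) and ({\it def} $c$),
which say that we get back the $b$ and $c$ we started from.\qed

By the last sentence of the Theorem, medial categories are exactly
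the categories that satisfy (I)--(VII) of \cite{DP07}. So we have
the whole result of Section~2 of that paper, with (VII) omitted, and
with (VI), which is $(c^mc^m)$, weakened to the invertibility of
$c^m$.

\begin{thebibliography}{99}

\bibitem{DP07} {\sc K. Do\v sen} and {\sc Z. Petri\'c}, {\it Medial
commutativity}, \textbf{\textit{Annals of Pure and Applied Logic}},
vol.\ 146 (2007), pp.\ 237-255 (arXiv:math/0610934)

\bibitem{EH62} {\sc B. Eckmann} and {\sc P.J. Hilton}, {\it
Group-like structures in general categories I: Multiplications and
comultiplications}, \textbf{\textit{Mathematische Annalen}}, vol.\
145 (1962), pp.\ 227-255

\bibitem{E25} {\sc J. Elgueta}, {\it An alternative description of
symmetric monoidal categories, and symmetric 2-groups}, 2025
(arXiv:2512.20717)

\bibitem{FJ26} {\sc R. Ferguson} and {\sc Z. Janelidze}, {\it
Partial linearity: Diagolinear categories}, 2026 (arXiv:2601.14237)

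\bibitem{FS19} {\sc B. Fong} and {\sc D.I. Spivak}, {\it Supplying
bells and whistles in symmetric monoidal categories}, 2019
(arXiv:1908.02633)

\bibitem{JS93} {\sc A. Joyal} and {\sc R. Street}, {\it Braided
tensor categories}, \textbf{\textit{Advances in Mathematics}}, vol.\
102 (1993), pp.\ 20-78

\bibitem{K64} {\sc G.M. Kelly}, {\it On Mac Lane's conditions for
coherence of natural associativities, commutativities, etc.},
\textbf{\textit{Journal of Algebra}}, vol.\ 1 (1964), pp.\ 397-402

\bibitem{ML63} {\sc S. Mac Lane}, {\it Natural associativity and
commutativity}, \textbf{\textit{Rice University Studies}}, vol.\ 49
(1963), pp.\ 28-46

\bibitem{ML98} --------, \textbf{\textit{Categories for the Working
Mathematician}}, second edition, Springer, New York, 1998

\bibitem{SY18} {\sc T. Schlank} and {\sc L. Yanovski}, {\it The
$\infty$-categorical Eckmann-Hilton argument}, 2018
(arXiv:1808.06006)

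\end{thebibliography}
\end{document}
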